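\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Asymptotic direction without regeneration]
{Asymptotic direction in cone mixing random environments
without regeneration times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guerra and Ram\'\i rez on the
asymptotic direction of a random walk in a uniformly elliptic, cone mixing
environment under a polynomial ballisticity condition. Regeneration times,
their moments and the coupling with independent variables are replaced by
Birkhoff's theorem along the records of the walk.
\end{abstract}

\maketitle

\section{Introduction}

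A random walk in a random environment may come back to sites where it has
already been, and so its averaged law has memory. When the environment is
i.i.d.\ and the walk is directionally transient, the regeneration times of
Sznitman and Zerner \cite{SZ99} cut the path into independent pieces. In a
mixing environment such pieces are only approximately independent
\cite{CZ04}, and the errors have to be balanced against moment estimates.
Guerra and Ram\'\i rez \cite{GR17} carried out this program to obtain an
asymptotic direction. In this article we prove their theorem without cutting
the path and without estimating any such moment.

Let $e_1,\dots,e_d$ be the canonical basis of $\mathbb R^d$ and
$E:=\{\pm e_1,\dots,\pm e_d\}$. An \emph{environment} $\omega$ assigns to each
$x\in\mathbb Z^d$ a probability vector $\omega(x)=(\omega(x,e))_{e\in E}$. The
\emph{quenched law} $P_{x,\omega}$ is that of the Markov chain
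$X=(X_n)_{n\ge0}$ which starts at $x$ and jumps from $y$ to $y+e$ with
probability $\omega(y,e)$. The environment has a law $\mathbb P$, with
expectation $\mathbb E$, which is always assumed to be stationary under
lattice translations. The \emph{annealed law} is
$P_x:=\mathbb P\otimes P_{x,\omega}$, with expectation $E_x$. We take $d\ge2$;
for $d=1$ see Remark \ref{dimone}.

Fix $l\in\mathbb S^{d-1}$ and a rotation $R$ with $R(e_1)=l$. The walk is
\emph{transient in direction} $v$ if $X_n\cdot v\to\infty$, $P_0$-a.s. We
recall the three hypotheses of \cite{GR17}.

\medskip

\emph{Uniform ellipticity.} Let $\mathcal E:=\{e\in E:e\cdot l>0\}$. Condition
$(UE)|l$ asks for a $\kappa>0$ such that, $\mathbb P$-a.s., $\omega(0,e)>0$ for
all $e\in E$ and $\omega(0,e)\ge2\kappa$ for all $e\in\mathcal E$.

\medskip

\emph{Cone mixing.} For $\alpha>0$ and $t\in\mathbb R$ put
$$
V:=\{l\pm\alpha R(e_i):2\le i\le d\},\qquad
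C_t:=\{z\in\mathbb Z^d:z\cdot v\ge t\text{ for all }v\in V\}.
$$
Since $l\cdot v=1$ for $v\in V$, the set $C_t$ consists of the lattice points
of the cone with vertex $tl$ denoted by $C(tl,l,\alpha)$ in \cite{GR17}. Let
$\phi:[0,\infty)\to[0,\infty)$ tend to $0$ at infinity. Condition
$(CM)_{\alpha,\phi}|l$ asks that for all $t>0$
\begin{equation}\label{cm}
\big|\mathbb P[A\cap B]-\mathbb P[A]\,\mathbb P[B]\big|
\le\phi(t|l|_1)\,\mathbb P[A]
\end{equation}
whenever $A\in\sigma(\omega(z):z\cdot l\le0)$ and
$B\in\sigma(\omega(z):z\in C_t)$.

\medskip

\emph{The polynomial condition.} Given $c>0$, consider for $L>0$ and
$x\in\mathbb Z^d$ the box
$$
B_L(x):=x+\Big(R\big((-L,L)\times(-cL,cL)^{d-1}\big)\cap\mathbb Z^d\Big),
$$
and let $T_L$ be the exit time from $B_L(0)$. The walk leaves through the
positive boundary of the box when $X_{T_L}\cdot l\ge L$. Let $U_y$ be the
entrance time of the half-space $H_y:=\{z\in\mathbb Z^d:z\cdot l<y\cdot l\}$,
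and $\mathcal H_y:=\sigma(\omega(z):z\in H_y)$. The \emph{non-effective
polynomial condition} $(PC)_{M,c}|l$ asks that
\begin{equation}\label{pc}
\lim_{L\to\infty}L^M\sup
P_0\big[X_{T_L}\cdot l<L,\ T_L<U_y\,\big|\,\mathcal H_y\big]=0,
\end{equation}
the supremum being over $y\in H_0$ and over the environment in $H_y$ (see
Remark \ref{reading}). It is a variant of the condition of \cite{BDR14}.

\medskip

Here is the main result of \cite{GR17}.

\begin{theorem}[Guerra and Ram\'\i rez]\label{main}
Suppose that $l$ is proportional to an integer vector, that $M>6d$ and $c>0$,
and that $0<\alpha\le\min\{\frac19,\frac1{2c+1}\}$. If $\mathbb P$ satisfies
$(UE)|l$, $(CM)_{\alpha,\phi}|l$ and $(PC)_{M,c}|l$, then $X_n/|X_n|_2$
converges $P_0$-a.s.\ to a deterministic vector $\hat v\in\mathbb S^{d-1}$.
\end{theorem}

Our proof works for every $l\in\mathbb S^{d-1}$, every $M>d$ and every
$\alpha<1/c$. The polynomial condition serves only to obtain transience in the
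directions of $V$, after which the following statement applies.

\begin{theorem}\label{general}
Let $l\in\mathbb S^{d-1}$ and $\alpha>0$. Suppose that $\mathbb P$ satisfies
$(UE)|l$ and $(CM)_{\alpha,\phi}|l$, and that the walk is transient in each
direction $v\in V$. Then there are constants $\hat v\in\mathbb S^{d-1}$, with
$\hat v\cdot l>0$, and $\beta\ge0$ such that $P_0$-a.s.
$$
\lim_{n\to\infty}\frac{X_n}{|X_n|_2}=\hat v
\qquad\text{and}\qquad
\lim_{n\to\infty}\frac{X_n}{n}=\beta\hat v.
$$
\end{theorem}

This is a cone mixing counterpart of the theorem of Simenhaus \cite{Si07}, who
proved for elliptic i.i.d.\ environments that transience in an open set of
directions yields an asymptotic direction. To our knowledge it is new. We do
not claim that $\beta>0$. Comets and Zeitouni \cite{CZ04} obtained a law of
large numbers with nonzero velocity under Kalikow's condition and a hypothesis
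tying $\phi$ to moments of their approximate regeneration times. The later
works \cite{G19,GVV19} use those times to prove ballisticity and an invariance
principle under exponential mixing. Regeneration is also the basis of the
recent preprint \cite{OAI26} on the directional zero--one law under finite
range dependence.

The proof rests on two observations. First, by ellipticity and cone mixing,
any event of positive probability has a uniformly positive chance of occurring
for the path seen from its $k$-th record in direction $l$, for all large $k$.
This is enough to make Birkhoff's theorem hold along the records for every
nonnegative functional, integrable or not. Second, the future minimum of
$X_n\cdot v$ is nondecreasing, so it is a sum of such functionals. The future
minima in the two directions $l\pm\alpha R(e_i)$ then trap the walk from both
sides.

Several ingredients are borrowed. Pushing the walk from a record into a distant
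cone by prescribed steps is the idea of \cite{CZ04}. The chain of growing boxes
in Section \ref{boxes} is a simplified form of the one in
\cite[Section 4]{GR17}; see also \cite{Sz02}. Counting records rather than
levels, which is convenient for irrational $l$, is also done in \cite{OAI26}.
Invariant measures were used to prove laws of large numbers by Kozlov
\cite{Ko85}, by Rassoul-Agha \cite{RA03} in strongly mixing environments, and
by Bethuelsen and V\"ollering \cite{BV16} in dynamic ones. Those works concern
the environment seen from the walk, while we only need a stationary law which
dominates that of a functional of the path. The criterion we use for this goes
back to Calder\'on, Dowker, and Hajian and Kakutani (see \cite{HK64}), and its
link with the ergodic theorem is studied by Gray and Kieffer \cite{GK80}. We
prove the form that we need. No result from the papers just mentioned is
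assumed.

Section \ref{prelim} contains some remarks on the hypotheses and the textbook
facts that will be used. In Section \ref{boxes} we derive transience from the
polynomial condition. Section \ref{records} proves the ergodic theorem along
records, and Section \ref{final} deduces Theorems \ref{general} and
\ref{main}.

\section{Preliminary discussion}\label{prelim}

Here we put two of the hypotheses in the form in which they will be applied,
and we list the outside results on which the proof depends.

\subsection{The unconditional polynomial condition}
As in \cite{GR17}, we say that $(P)_{M,c}|l$ holds if
$$
\lim_{L\to\infty}L^M\,P_0[X_{T_L}\cdot l<L]=0.
$$
This follows from $(PC)_{M,c}|l$. Indeed, by ellipticity the walk leaves every
finite set, and $X_n\cdot l>-L-1$ for $n\le T_L$. Hence $T_L<U_y$ a.s.\ when
$y\cdot l\le-L-1$, and it suffices to take the expectation of the conditional
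probability in (\ref{pc}) for such a $y$.

\begin{remark}\label{reading}
The definition in \cite{GR17} does not spell out that $y$ may vary with $L$,
but that is how it is used there. Section 3.1 of that paper treats the case
$y\cdot l\le-L$ and records the implication above, on which its proof also
relies. If $y$ were frozen, a homogeneous walk drifting in direction $-l$ would
satisfy the condition, contrary to \cite[Lemma 5.1]{GR17}.
\end{remark}

\subsection{Cone mixing for functions}
Assume $(CM)_{\alpha,\phi}|l$ and let $x\in\mathbb Z^d$, $t>0$. Let
$f,g$ be measurable functions of the environment with values in $[0,1]$, where
$f$ depends only on the sites $y$ with $y\cdot l\le x\cdot l$, and $g$ only on
the sites of $x+C_t$. Then
\begin{equation}\label{cmf}
\mathbb E[fg]\ge\mathbb E[f]\,\big(\mathbb E[g]-\phi(t|l|_1)\big).
\end{equation}
To see this, use stationarity to apply (\ref{cm}) to $\{f>a\}$ and $\{g>b\}$,
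and integrate over $(a,b)\in[0,1]^2$.

\subsection{Three classical facts}
The following can be found in \cite{Ka02}.

\begin{itemize}
\item[(F1)] On a compact metric space, every sequence of Borel probability
measures has a weakly convergent subsequence. If $\nu_n\to\nu$ weakly, then
$\nu(\Gamma)\ge\limsup_n\nu_n(\Gamma)$ for closed $\Gamma$. A Borel set of
positive measure contains a closed set of positive measure.

\item[(F2)] (Birkhoff.) If $(\xi_j)_{j\ge0}$ is a stationary sequence with
values in $[0,\infty]$ and invariant $\sigma$-algebra $\mathcal I$, then
$\frac1n\sum_{j<n}\xi_j$ converges a.s.\ to
$\bar\xi:=E[\xi_0|\mathcal I]\in[0,\infty]$. (This follows from the integrable
case, applied on the invariant events $\{\bar\xi\le m\}$, and applied to the
truncations $\xi_j\wedge m$ on $\{\bar\xi=\infty\}$.)

\item[(F3)] (L\'evy.) If $(\mathcal G_k)$ is a filtration and
$A\in\sigma(\bigcup_k\mathcal G_k)$, then $P[A|\mathcal G_k]\to\mathbf 1_A$
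a.s.
\end{itemize}

\section{Transience in the directions that define the cone}\label{boxes}

This is the only section in which the polynomial condition appears. Mixing is
not needed here.

\begin{proposition}\label{transience}
Assume $(UE)|l$ and $(P)_{M,c}|l$ with $M>d$, and let $\alpha c<1$. Then the
walk is transient in each direction $v\in V$.
\end{proposition}

\begin{proof}
Choose $q>1$ so close to $1$ that
\begin{equation}\label{q}
\frac{1-\alpha c}{q-1}>1+\alpha c.
\end{equation}
Let $S_0:=0$, and let $S_{j+1}$ be the first time after $S_j$ at which the walk
is outside $B_{q^j}(X_{S_j})$. These times are a.s.\ finite. Put
$\Delta_j:=X_{S_{j+1}}-X_{S_j}$, and call $j$ \emph{bad} if
$\Delta_j\cdot l<q^j$.

Since $|\Delta_j|_2\le(1+c\sqrt d)q^j+1$, the site $X_{S_j}$ lies in a
deterministic set $F_j$ with at most $c_1q^{jd}$ elements, where $c_1$ does not
depend on $j$. Apply the quenched strong Markov property at $S_j$, bound
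$P_{0,\omega}[X_{S_j}=x]$ by $1$ for each $x\in F_j$, and use stationarity.
This gives
$$
P_0[j\text{ is bad}]\le|F_j|\,P_0\big[X_{T_{q^j}}\cdot l<q^j\big]
=O\big(q^{j(d-M)}\big).
$$
By the Borel--Cantelli lemma there is a.s.\ a $J$ such that no $j\ge J$ is bad.

Let $v\in V$ and $j\ge J$. We have $\Delta_j\cdot l\ge q^j$ and
$|\Delta_j\cdot R(e_i)|\le cq^j+1$ for $i\ge2$, so that
$\Delta_j\cdot v\ge(1-\alpha c)q^j-\alpha$. For $S_j\le n<S_{j+1}$ the walk is
in $B_{q^j}(X_{S_j})$, so that $(X_n-X_{S_j})\cdot v\ge-(1+\alpha c)q^j$.
Summing, we find for such $n$ that
$$
X_n\cdot v\ge X_{S_J}\cdot v+(1-\alpha c)\frac{q^j-q^J}{q-1}
-\alpha j-(1+\alpha c)q^j .
$$
By (\ref{q}), the right-hand side tends to infinity with $j$.
\end{proof}

\begin{remark}\label{dimone}
For $d=1$, Theorem \ref{main} reduces to transience in direction $l$, which
the same proof gives with $v=l$ and $\alpha=0$.
\end{remark}

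\section{An ergodic theorem along records}\label{records}

In this section we assume the hypotheses of Theorem \ref{general}. We
introduce the shift to the first record and show that its ergodic averages
converge, although it need not preserve $P_0$.

\subsection{Preliminaries}
Let $W$ be the set of nearest neighbor paths $X$ with $X_0=0$ and
$X_n\cdot v\to\infty$ for all $v\in V$. We view $P_0$ as a probability measure
on $W$. The events
$$
D_s:=\{X\in W:X_n\in C_{-s}\text{ for all }n\ge0\}
$$
increase to $W$ as $s\to\infty$. Since $l$ is the average of the elements of
$V$, we have $X_n\cdot l\to\infty$ on $W$. Hence the \emph{record times}
$$
\rho_0:=0,\qquad
\rho_{k+1}:=\min\{n>\rho_k:X_n\cdot l>X_{\rho_k}\cdot l\}
$$
are finite. The record heights $h_k:=X_{\rho_k}\cdot l$ satisfy
$0<h_{k+1}-h_k\le1$ and
\begin{equation}\label{below}
X_n\cdot l\le h_k\qquad\text{for all }n<\rho_{k+1}.
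\end{equation}
Define $\Theta:W\to W$ by $(\Theta X)_n:=X_{\rho_1+n}-X_{\rho_1}$. Then
\begin{equation}\label{shift}
(\Theta^kX)_n=X_{\rho_k+n}-X_{\rho_k},\qquad
\rho_j(\Theta^kX)=\rho_{k+j}-\rho_k .
\end{equation}
Let $\mathcal G_k$ be the $\sigma$-algebra generated by the finite path
$(X_0,\dots,X_{\rho_k})$, which has countably many possible values. These
$\sigma$-algebras increase and together generate the Borel sets of $W$.

\begin{proposition}\label{ergodic}
For every Borel function $F:W\to[0,\infty)$, the averages
$\frac1n\sum_{k<n}F(\Theta^kX)$ converge $P_0$-a.s.\ to a constant in
$[0,\infty]$.
\end{proposition}

\subsection{A preparatory result}
Cone mixing enters the proof only through the next lemma.

\begin{lemma}\label{restart}
Let $A\subset W$ be a Borel set with $P_0[A]>0$. There are an integer $r\ge1$
and a $\delta>0$ such that for all $k\ge0$, $P_0$-a.s.,
$$
P_0[\Theta^{k+r}X\in A\,|\,\mathcal G_k]\ge\delta .
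$$
\end{lemma}

\begin{proof}
Replacing $A$ by $A\cap D_s$ with $s>0$ large, we may assume that
$A\subset D_s$. Let $p:=P_0[A]>0$ and choose $t>0$ with $\phi(t|l|_1)\le p/2$.
The site
$$
z:=\sum_{i=1}^d\lfloor N|l_i|\rfloor\operatorname{sgn}(l_i)\,e_i
$$
is within distance $\sqrt d$ of $Nl$. We can therefore fix $N$ so large that
$z\cdot v\ge s+t$ for all $v\in V$, and then $z+C_{-s}\subset C_t$. Fix also a
sequence of $r:=|z|_1$ steps of $\mathcal E$ whose sum is $z$.

Let $\gamma$ be a possible value of $(X_0,\dots,X_{\rho_k})$ and $x$ its
endpoint. This value is taken exactly on the event $[\gamma]$ that the path
begins with $\gamma$. Put
$$
f(\omega):=P_{0,\omega}\big[[\gamma]\big],\qquad
g(\omega):=P_{x+z,\omega}\big[(X_n-X_0)_{n\ge0}\in A\big].
$$
By (\ref{below}), $f$ depends only on the sites $y$ with
$y\cdot l\le x\cdot l$. The event defining $g$ confines the walk to
$x+z+C_{-s}\subset x+C_t$, so $g$ depends only on the sites of $x+C_t$. By
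stationarity $\mathbb E[g]=p$, and (\ref{cmf}) gives
$\mathbb E[fg]\ge\frac p2\,\mathbb E[f]$.

If the walk follows $\gamma$ and then takes the $r$ fixed steps, each of these
steps sets a record, so the record with index $k+r$ is set on arrival at
$x+z$. By the quenched Markov property and $(UE)|l$,
$$
P_0\big[[\gamma],\ \Theta^{k+r}X\in A\big]
\ge(2\kappa)^r\,\mathbb E[fg]
\ge(2\kappa)^r\,\frac p2\,P_0\big[[\gamma]\big].
$$
The lemma follows with $\delta:=(2\kappa)^rp/2$.
\end{proof}

\subsection{Proof of Proposition \ref{ergodic}}
We show first that the limit exists and then that it is constant.

\medskip

\noindent\emph{Step 1.} Let $K:=[0,\infty]^{\{0,1,2,\dots\}}$, a compact
metrizable space on which the left shift is continuous. Define $\Phi:W\to K$ by
$\Phi(X):=(F(\Theta^jX))_{j\ge0}$, and let $\mu_k$ be the law of
$\Phi(\Theta^kX)$ under $P_0$. By (F1), a subsequence of
$$
\nu_n:=\frac1n\sum_{k<n}\mu_k
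$$
converges weakly to a probability measure $\nu$. The shift maps $\mu_k$ to
$\mu_{k+1}$, so it changes $\nu_n$ by $(\mu_n-\mu_0)/n$. Hence $\nu$ is shift
invariant.

Let $Z$ be the Borel set of those $\xi\in K$ for which $\frac1n\sum_{j<n}\xi_j$
has no limit in $[0,\infty]$. By (F2), $\nu(Z)=0$. Suppose that $\mu_0(Z)>0$,
and choose a closed set $\Gamma\subset Z$ with $\mu_0(\Gamma)>0$. Lemma
\ref{restart} for $A=\Phi^{-1}(\Gamma)$ gives $\mu_k(\Gamma)\ge\delta$ for all
$k\ge r$. By (F1),
$$
\nu(Z)\ge\nu(\Gamma)\ge\liminf_{n\to\infty}\nu_n(\Gamma)\ge\delta>0,
$$
a contradiction. Thus $\mu_0(Z)=0$, which says that the averages converge
$P_0$-a.s.

\medskip

\noindent\emph{Step 2.} For $b\in\mathbb R$, let $A$ be the set of paths for
which the upper limit of the averages exceeds $b$. As $F$ is finite,
$\Theta^{-1}A=A$. If $P_0[A]>0$, Lemma \ref{restart} therefore gives
$P_0[A|\mathcal G_k]\ge\delta$ for all $k$. By (F3), $\mathbf 1_A\ge\delta$
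a.s., that is, $P_0[A]=1$. So $P_0[A]\in\{0,1\}$ for every $b$, and the limit
is a.s.\ constant. \qed

\section{Proof of Theorems \ref{main} and \ref{general}}\label{final}

We apply Proposition \ref{ergodic} to three monotone sequences, and then bound
the walk above and below in terms of them.

\subsection{Proof of Theorem \ref{general}}
For $v\in V$ define the future minima
$$
m_k(v):=\min_{n\ge\rho_k}X_n\cdot v,\qquad k\ge0,
$$
which are finite on $W$.

\medskip

\noindent\emph{Step 1.} Let $(u_k)$ be any one of the sequences $(\rho_k)$,
$(h_k)$ and $(m_k(v))$. It is nondecreasing, and by (\ref{shift}) it satisfies
$$
u_{k+1}-u_k=F(\Theta^kX),\qquad\text{where }F:=u_1-u_0\ge0.
$$
By Proposition \ref{ergodic} there are constants $\theta\in[1,\infty]$,
$\lambda\in[0,1]$ and $a(v)\in[0,\infty]$ such that $P_0$-a.s.
\begin{equation}\label{limits}
\frac{\rho_k}k\to\theta,\qquad\frac{h_k}k\to\lambda,\qquad
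\frac{m_k(v)}k\to a(v).
\end{equation}
Fix $e\in\mathcal E$. The step taken at time $\rho_k$ is $e$ with probability
at least $2\kappa$, so $E_0[h_{k+1}-h_k]\ge2\kappa\,e\cdot l$. Since
$0\le h_k/k\le1$, bounded convergence gives $\lambda\ge2\kappa\,e\cdot l>0$.

\medskip

\noindent\emph{Step 2.} For $v\in V$ let $v':=2l-v$, which is again in $V$. We
claim that
\begin{equation}\label{sum}
a(v)+a(v')=2\lambda .
\end{equation}
For every $k$ we have
$$
m_k(v)+m_k(v')\le X_{\rho_k}\cdot(v+v')=2h_k .
$$
In the other direction, choose $s$ with $P_0[D_s]>0$. If $\Theta^kX\in D_s$,
then
$$
m_k(v)+m_k(v')\ge2h_k-2s .
$$
By Lemma \ref{restart}, $\limsup_kP_0[\Theta^kX\in D_s]>0$, so with positive
probability this happens for infinitely many $k$. As the limits in
(\ref{limits}) are constants, (\ref{sum}) follows. In particular $a(v)$ and
$a(v')$ are finite.

\medskip

\noindent\emph{Step 3.} Given $n$, let $k=k(n)$ be defined by
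$\rho_k\le n<\rho_{k+1}$, and note that $k(n)\to\infty$. By (\ref{below}),
$$
m_k(v)\le X_n\cdot v=2X_n\cdot l-X_n\cdot v'\le2h_k-m_k(v').
$$
After division by $k$, both ends tend a.s.\ to $a(v)$, by (\ref{limits}) and
(\ref{sum}). Since $V$ spans $\mathbb R^d$, there is a deterministic
$w\in\mathbb R^d$ such that $P_0$-a.s.
$$
\lim_{n\to\infty}\frac{X_n}{k(n)}=w,\qquad
w\cdot l=\frac{a(v)+a(v')}2=\lambda>0 .
$$
Hence $X_n/|X_n|_2\to\hat v:=w/|w|_2$. Finally $n/k(n)\to\theta$ by
(\ref{limits}), so $X_n/n\to\beta\hat v$ with $\beta:=|w|_2/\theta$, where
$1/\infty=0$. \qed

\subsection{Proof of Theorem \ref{main}}
By Section \ref{prelim}, condition $(P)_{M,c}|l$ holds. Moreover $M>6d>d$ and
$\alpha c\le c/(2c+1)<1$. Proposition \ref{transience} shows that the walk is
transient in each direction of $V$, and Theorem \ref{general} gives the
asymptotic direction. \qed

\end{document}
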